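# The attractive logarithmic gas up to the collapse temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgadino, Gvalani and Rosenzweig proved that the partition function $Z_{N,\beta}$ of the attractive log gas on $\mathbb T^d$ is bounded in $N$ when $\beta$ stays strictly below the constant of an assumed logarithmic Hardy–Littlewood–Sobolev (log-HLS) inequality. For $2\le d\le10$ we remove the assumption and obtain asymptotics that are uniform on the whole interval $[0,2d)$ where $Z_{N,\beta}$ is finite. Up to an error $O(1/N)$, the partition function is a regularized determinant plus a simple pole at $2d$. We compute the exponentially small residue asymptotically. This gives a necessary and sufficient condition for boundedness of $Z_{N,\beta_N}$, and locates the window in which the uniform and collapsed phases coexist. We also bound $Z_{N,\beta}$, for every $N$, by the $d$-th power of Dyson's circular integral.

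## 1. Introduction

Write $|S^n|$ for the area of the unit sphere in $\mathbb R^{n+1}$. Let $g=g_d$ be the mean-zero logarithmic kernel on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $\hat g(k)=|S^{d-1}|^{-1}|k|^{-d}$ for $k\neq0$. For independent points $X_i$ with uniform law $\sigma$, put

$$
H_N(K)=\frac1N\sum_{i<j}K(X_i,X_j),\qquad Z_{N,\beta}=\mathbb E\,e^{\beta H_N(g)},\qquad \mu_N=\frac1N\sum_i\delta_{X_i}.
$$

Here $g$ stands for the kernel $g(x-y)$. We write $\operatorname{Ent}$ for entropy relative to the uniform measure, and $I_K(\mu)=\iint K\,d\mu\,d\mu$.

Let $\beta_{\rm gm}$ be the largest $B\le2d$ such that $\operatorname{Ent}(\mu)\ge\frac B2I_g(\mu)$ for all probability measures $\mu$. Testing with the first Fourier mode gives $\beta_{\rm gm}\le|S^{d-1}|$. The inequality $2d<|S^{d-1}|$ holds exactly for $2\le d\le10$. For $0\le\beta<|S^{d-1}|$ set

$$
D(\beta)=\prod_{k\ne0}\Big[(1-\beta\hat g(k))e^{\beta\hat g(k)}\Big]^{-1/2}.
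$$

### Previous results

The best available result is that of Delgadino, Gvalani and Rosenzweig [1]:

$$
\sup_N\ \sup_{0\le\beta\le\beta_0}Z_{N,\beta}<\infty\qquad\text{for each fixed }\beta_0<\beta_{\rm gm}.
$$

For $d=2$ one has $\beta_{\rm gm}=4$, by Lin and Lucia [2]. Convergence to the determinant at small $\beta$ was proved in [3, 4].

Two further results are announced in [1, Remark 2.2]. The same authors announce $Z_{N,\beta}=D(\beta)+O(1/N)$ for fixed $\beta<\beta_{\rm gm}$. Lei and Rosenzweig announce, among other things, that $\beta_{\rm gm}=2d$ for $2\le d\le10$. Subcritical asymptotics for a planar model are announced in [5].

These large-$N$ results all keep $\beta$ a fixed distance below the threshold. In the opposite regime, with $N$ fixed, Andreasson and Svensson [6] determined the order of the critical pole for log gases on $S^2$.

### New results

Let $m=\lim_{x\to0}(g(x)+\log|x|)$, and let $L$ be the mean of $\log|\xi-\xi'|$ over $S^d\times S^d$. Let $n_l$ be the dimension of the space of spherical harmonics of degree $l$ on $S^d$, and put $e_l=\binom{l+d-1}{d}^{-1}$. Define

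$$
\Delta_d=d(L-m)-\log|S^d|,\qquad D_S=\prod_{l\ge2}\big[(1-e_l)\exp e_l\big]^{-n_l/2},
$$

$$
\kappa_d=e^{-d(m+L)}\Big(\frac{2d^2}{\pi e(d+1)}\Big)^{(d+1)/2}D_S .
$$

**Theorem 1.** *Let $2\le d\le10$. Then $\Delta_d>0$, and there are numbers*

$$
R_N=(\kappa_d+o(1))\,N^{(d-1)/2}e^{-N\Delta_d}
$$

*such that, for all large $N$,*

$$
\sup_{0\le\beta<2d}\Big|Z_{N,\beta}-D(\beta)-\frac{R_N}{2d-\beta}\Big|\le\frac{C_d}{N}.
$$

For example, $\Delta_2\approx0.476$ and $\kappa_2\approx2.20$.

**Corollary 2.** *Let $2\le d\le10$ and $\beta_N\in[0,2d)$.*

1. *The sequence $Z_{N,\beta_N}$ is bounded if and only if*
$$\liminf_{N\to\infty}\,(2d-\beta_N)\,N^{-(d-1)/2}e^{N\Delta_d}>0 .$$
2. *Suppose $R_N/(2d-\beta_N)\to w\in[0,\infty]$. Under the Gibbs measure, $\mu_N$ converges in law. The limit is a Dirac mass at a uniform point with probability $w/(w+D(2d))$, and is $\sigma$ otherwise.*

The proof starts from an explicit inequality valid for every $N$.

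**Theorem 3.** *Let $2\le d\le10$, $N\ge2$ and $b=\beta/(2d)\in[0,1)$. Then*

$$
Z_{N,\beta}\le\Big(\frac{\Gamma(1-b)}{\Gamma(1-b/N)^N}\Big)^d\le(1-b)^{-d}.\tag{1.1}
$$

*Moreover, every probability measure $\mu$ of finite entropy satisfies*

$$
\operatorname{Ent}(\mu)\ge d\,I_g(\mu)+\frac1{2000}\sum_{k\ne0}e^{-\pi|k|^2}|\hat\mu(k)|^2.\tag{1.2}
$$

Inequality (1.2) implies the value $\beta_{\rm gm}=2d$ announced by Lei and Rosenzweig. We claim no priority for that value, and we use none of the announced results. Theorem 1, Corollary 2 and (1.1) go beyond both the proved and the announced results above.

The restriction $d\le10$ cannot be dropped. For $d\ge11$ one has $\beta_{\rm gm}<2d$, and $Z_{N,\beta}$ grows exponentially for $\beta_{\rm gm}<\beta<2d$. In those dimensions we prove the $O(1/N)$ asymptotics below $\beta_{\rm gm}$ (Remark 3.4), but we do not treat the endpoint.

### Preliminaries

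Let $\theta_t(x)=\sum_{k\in\mathbb Z}e^{-\pi tk^2+2\pi ikx}$ and $\vartheta(t)=\theta_t(0)$. For $x=(x^1,\dots,x^d)$ let $\Theta_t(x)=\prod_\alpha\theta_t(x^\alpha)$. Comparing Fourier coefficients gives

$$
g_d(x)=\frac12\int_0^\infty t^{d/2-1}(\Theta_t(x)-1)\,dt.\tag{1.3}
$$

By Poisson summation, $g$ is smooth off $0$ and $g(x)=-\log|x|+m+O(|x|^2)$. Also $g_1(x)=-\log|2\sin\pi x|$.

We use the entropy inequality $\int u\,d\mu\le\operatorname{Ent}(\mu)+\log\int e^u\,d\sigma$. In particular, finite entropy implies finite logarithmic energy.

Finally, let $Y_1,\dots,Y_n$ be independent with law $\nu$, and let $K$ be symmetric. Jensen's inequality for the average over $i$ gives, as in [1],

$$
\mathbb E\exp\Big(\frac1n\sum_{i<j}K(Y_i,Y_j)\Big)\le\Big(\sup_x\int e^{K(x,y)/2}\,d\nu(y)\Big)^{n-1}.\tag{1.4}
$$

Thus $Z_{N,\beta}<\infty$ for $0\le\beta<2d$.

## 2. Comparison with the circle

For $n\ge0$ let $V_n$ be the probability density on $\mathbb T$ proportional to $\cos^{2n}\pi x$. For $\mathbf n\in\mathbb N_0^d$ let $V_{\mathbf n}(x)=\prod_\alpha V_{n_\alpha}(x^\alpha)$.

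Fix $\eta\ge0$ and $0\le\beta<2d$. Put $\tilde g=g+\eta(\Theta_1-1)$, and let $P$ be the probability measure with density $\tilde Z^{-1}e^{\beta H_N(\tilde g)}$.

**Lemma 2.1.** *Under $P$, the density of $X_1-X_2$ is a countable convex combination of the $V_{\mathbf n}$.*

*Proof.* Call a function a *positive series* if it is a power series with nonnegative coefficients in the variables $\cos^2\pi x^\alpha$. With $q=e^{-\pi t}$, Jacobi's triple product reads

$$
\theta_t(x)=\prod_{j\ge1}(1-q^{2j})\big((1-q^{2j-1})^2+4q^{2j-1}\cos^2\pi x\big).
$$

So $\Theta_t$ is a positive series. Its constant term is $\Theta_t(x_*)$, where $x_*=(\frac12,\dots,\frac12)$. By (1.3) and Tonelli's theorem, $\tilde g-\tilde g(x_*)$ is a positive series, convergent for $x\neq0$. Hence so is $e^{\beta\tilde g/N}$.

Expand every pair factor of the Gibbs density in this way. Each resulting term factors over the $d$ coordinates. It therefore suffices to show that, for integers $n_{ij}=n_{ji}\ge0$,

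$$
f(x_1-x_2)=\int_{\mathbb T^{N-2}}\prod_{i<j}\cos^{2n_{ij}}\pi(x_i-x_j)\,dx_3\cdots dx_N
$$

is a polynomial in $c=\cos^2\pi(x_1-x_2)$ with nonnegative coefficients.

Put $y_i=e^{2\pi\sqrt{-1}\,x_i}$ and $k_i=\sum_{j\ne i}n_{ij}$. Up to a positive constant, the integrand is

$$
Q(y)\prod_iy_i^{-k_i},\qquad Q(y)=\prod_{i<j}(y_i+y_j)^{2n_{ij}} .
$$

A polynomial is *stable* if it is identically zero or has no zero with all $\operatorname{Im}y_i>0$. Clearly $Q$ is stable. Differentiating in a variable and setting a variable to $0$ both preserve stability [7, Lemma 2.4]. Integration over $x_i$ extracts the coefficient of $y_i^{k_i}$, which is a composition of these operations.

Thus $f=y_1^{-k_1}y_2^{-k_2}Q_0(y_1,y_2)$, with $Q_0$ nonzero, stable and homogeneous of degree $k_1+k_2$. Every $z\notin(-\infty,0]$ is a ratio of two points of the upper half-plane. So $f$, as a Laurent polynomial in $z=y_1/y_2$, has only negative real zeros.

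Since $f$ is real and even, it is a real polynomial in $c=(2+z+z^{-1})/4$. All roots of this polynomial are then real and nonpositive. As $f\ge0$ for $0\le c\le1$, its coefficients are nonnegative. ∎

Put $p_n(t)=\int\theta_tV_n$ and, for real $d\ge1$,

$$
G_d(n)=\frac12\int_0^\infty t^{d/2-1}(p_n(t)^d-1)\,dt .
$$

Then $G_d(0)=0$. Under $V_n$, the variable $\sin^2\pi x$ has law $\mathrm{Beta}(\frac12,n+\frac12)$. Its logarithmic mean gives

$$
G_1(n)=\int g_1V_n=\frac{h_n}2,\qquad h_n=\sum_{j=1}^n\frac1j .
$$

**Lemma 2.2.** *For $n\ge1$ and $2\le d\le10$, one has $G_d(n)\le G_1(n)-10^{-3}$.*

*Proof.* We have $\hat V_n(k)=\prod_{j=1}^{|k|}\frac{n+1-j}{n+j}$ for $|k|\le n$, and $\hat V_n(k)=0$ otherwise. So $p_n\ge1$ and $p_n'\le0$. Integration by parts gives

$$
G_d(n)=\int_0^\infty\big(\sqrt t\,p_n(t)\big)^d\,\frac{-p_n'(t)}{p_n(t)}\,dt,
$$

which is convex in $d$. It is therefore enough to prove

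$$
2G_{10}(n)\le h_n-0.02 .\tag{2.1}
$$

Let $\tau=\pi^{-1}\log(1+1/n)$. The function $x\mapsto\log\frac{n+1/2+x}{n+1/2-x}$ is convex on $[0,n+\frac12)$ and vanishes at $0$. Hence $\log\frac{n+j}{n+1-j}\ge(2j-1)\pi\tau$, and $\hat V_n(k)\le e^{-\pi\tau k^2}$. Therefore

$$
2G_{10}(n)\le\int_\tau^\infty(t-\tau)^4(\vartheta(t)^{10}-1)\,dt .
$$

On $[\tau,1]$ write $\vartheta^{10}-1=(t^{-5}-1)+(\vartheta^{10}-t^{-5})$. The second part is nonnegative. Extend its integral to $[0,1]$ and use $\vartheta(1/t)=\sqrt t\,\vartheta(t)$. This gives

$$
2G_{10}(n)+\log\tau\le-\sum_{j=1}^5\frac{(1-\tau)^j}{j}+\int_1^\infty\Big[(t-\tau)^4+\frac{(1-\tau t)^4}{t}\Big](\vartheta^{10}-1)\,dt .
$$

Let $A_i=\int_1^\infty\phi_i\,(\vartheta^{10}-1)\,dt$, where $\phi_0=t^4+t^{-1}$, $\phi_1=t^3+1$ and $\phi_2=t^2+t$. The right side above equals

$$
A_0-\tfrac{137}{60}+(5-4A_1)\tau+(6A_2-5)\tau^2+(\tfrac{10}3-4A_2)\tau^3+(A_1-\tfrac54)\tau^4+\tfrac15\tau^5.\tag{2.2}
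$$

To estimate the $A_i$, write $\vartheta(t)^{10}-1=\sum_{j\ge1}r_je^{-\pi jt}$. Here $r_1=20$, $r_2=180$, $r_3=960$, and $\vartheta(1)^{10}=2.29106\ldots$. For a polynomial $\phi$ and $a>0$,

$$
\int_1^\infty\phi(t)e^{-a(t-1)}dt=\sum_{k\ge0}\frac{\phi^{(k)}(1)}{a^{k+1}},\qquad\int_1^\infty\frac{e^{-a(t-1)}}t\,dt\le\frac{a+1}{a(a+2)}.
$$

The inequality follows from $1/t\le1-(t-1)(2s-t)/s^2$ with $s=1+2/a$.

The table lists $\int_1^\infty\phi_ie^{-\pi j(t-1)}dt$, using this upper bound for $\phi_0$. All entries are accurate to $10^{-4}$. The last row gives the total weight of $j\ge4$ and the integrals at $j=4$, which bound those for larger $j$.

| $j$ | $r_je^{-\pi j}$ | $\phi_0$ | $\phi_1$ | $\phi_2$ |
|---|---|---|---|---|
| 1 | 0.8643 | 1.6918 | 1.1957 | 1.0051 |
| 2 | 0.3361 | 0.4666 | 0.4223 | 0.4024 |
| 3 | 0.0775 | 0.2657 | 0.2539 | 0.2484 |
| $\ge4$ | 0.0132 | 0.1861 | 0.1814 | 0.1792 |

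Hence $A_0<1.643$, $1.194<A_1<1.2$ and $1.02<A_2<1.026$. The last three terms of (2.2) have negative sum, so

$$
2G_{10}(n)+\log\tau\le-0.640+0.23\,\tau+1.16\,\tau^2.\tag{2.3}
$$

For $n=1$ we have $\tau<0.221$, so the right side is below $-0.532$. Also $h_1+\log\tau>-0.512$.

For $n\ge2$ we have $\tau<0.13$, so the right side is below $-0.590$. The standard bounds $h_n\ge\gamma+\log(n+\frac12)$ and $\log(1+1/n)\ge1/(n+\frac12)$, with $\gamma$ Euler's constant, give $h_n+\log\tau\ge\gamma-\log\pi>-0.568$.

In both cases (2.1) follows. ∎

**Proof of Theorem 3.** Let $0\le\eta\le1/(2000d)$. By (1.3) and the arithmetic–geometric mean inequality,

$$
\int gV_{\mathbf n}=\frac12\int_0^\infty t^{d/2-1}\Big(\prod_\alpha p_{n_\alpha}(t)-1\Big)dt\le\frac1d\sum_\alpha G_d(n_\alpha).
$$

Since $|\Theta_1-1|<2$, Lemma 2.2 gives $\int\tilde gV_{\mathbf n}\le\frac1d\sum_\alpha G_1(n_\alpha)$ for $\mathbf n\ne0$. For $\mathbf n=0$ both sides vanish.

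Let $P^\alpha$ be the law of $(X_1^\alpha,\dots,X_N^\alpha)$ under $P$. Lemma 2.1 and exchangeability give

$$
\mathbb E_PH_N(\tilde g)\le\frac1d\sum_\alpha\mathbb E_{P^\alpha}H_N(g_1).
$$

By (1.4) at a slightly larger $\beta$, the measure $P$ has finite entropy. Entropy relative to a product measure is superadditive, so

$$
\log\tilde Z=\beta\,\mathbb E_PH_N(\tilde g)-\operatorname{Ent}(P)\le\sum_\alpha\Big[2b\,\mathbb E_{P^\alpha}H_N(g_1)-\operatorname{Ent}(P^\alpha)\Big]\le d\log\mathbb E\,e^{2bH_N(g_1)}.
$$

Dyson's integral [8] states that, for $b<1$,

$$
\mathbb E\,e^{2bH_N(g_1)}=\int_{\mathbb T^N}\prod_{i<j}|2\sin\pi(x_i-x_j)|^{-2b/N}dx=\frac{\Gamma(1-b)}{\Gamma(1-b/N)^N}.
$$

Taking $\eta=0$ proves (1.1), because $\Gamma(1-b/N)\ge1$ and $\Gamma(2-b)\le1$.

Now take $\eta=1/(2000d)$. The entropy inequality for $\mu^{\otimes N}$ gives

$$
\tfrac12\beta(N-1)I_{\tilde g}(\mu)-N\operatorname{Ent}(\mu)\le\log\tilde Z\le-d\log(1-b).
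$$

Divide by $N$, let $N\to\infty$, and then let $\beta\uparrow2d$. This is (1.2). ∎

## 3. Laplace asymptotics away from collapse

In this section the space is $\mathbb T^d$ or $S^d$. The measure $\sigma$ is uniform, and $|x-y|$ is the flat or chordal distance. Probability measures carry the weak topology. We abbreviate $\mathbf 1_{\{\mu_N\in F\}}$ to $\mathbf 1_F$, and put $\operatorname{at}(\mu)=\max_x\mu(\{x\})$.

A *log kernel of strength* $a>0$ is a symmetric kernel $K$ such that $K(x,y)+a\log|x-y|$ is continuous. Its free energy is $\mathcal F_K=\operatorname{Ent}-\frac12I_K$, defined as $+\infty$ when the entropy is infinite.

We call $K$ *admissible* if it is invariant under translations (respectively rotations), satisfies $\int K(x,y)\,d\sigma(y)=0$, and has eigenvalues $1>\lambda_1\ge\lambda_2\ge\dots\ge0$ on $L^2(\sigma)$.

**Proposition 3.1.** *Let $K$ be admissible of strength $a$, and let $F$ be a closed neighbourhood of $\sigma$. Suppose every $\mu\in F\setminus\{\sigma\}$ satisfies $a\operatorname{at}(\mu)<2d$ and $\mathcal F_K(\mu)>0$. Then $\limsup_N\mathbb E[\mathbf 1_Fe^{pH_N(K)}]<\infty$ for some $p>1$. Moreover, as $N\to\infty$, uniformly in $s\in[0,1]$,*

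$$
\mathbb E\big[\mathbf 1_Fe^{sH_N(K)}\big]=\prod_j\big[(1-s\lambda_j)e^{s\lambda_j}\big]^{-1/2}+O(1/N).
$$

The critical strength $a=2d$ is allowed, provided $F$ contains no Dirac mass. We need two lemmas. The first uses the observation from [1] that a cell holding a fraction of the particles has a proportionally smaller inverse temperature.

**Lemma 3.2.** *Let $K$ be a log kernel of strength $a$, and suppose $a\operatorname{at}(\mu)<2d$. Then, with $U$ ranging over neighbourhoods of $\mu$,*

$$
\inf_U\limsup_{N\to\infty}\frac1N\log\mathbb E\big[\mathbf 1_Ue^{H_N(K)}\big]\le-\mathcal F_K(\mu).
$$

*Proof.* Put $\ell_r(x,y)=\log_+(r/|x-y|)$. We claim that if $b>0$ and $b\operatorname{at}(\mu)<2d$, then there are a neighbourhood $U_0$ of $\mu$ and a constant $C$ such that

$$
\mathbb E\big[\mathbf 1_{U_0}e^{bH_N(\ell_r)}\big]\le e^{Cr^dN}\quad\text{for all $N$ and all small }r.\tag{3.1}
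$$

Choose $w>\operatorname{at}(\mu)$ and conjugate exponents $q,q'\in(1,\infty)$ with $qbw<2d$. Put $w_*=d/(q'b)$. Using a finite cover by small balls, partition the space into cells $A_k$ with $\mu(\overline{A_k})<w$ and $\mu(\partial A_k)=0$. Let $A_*$ be the closed $r_0$-neighbourhood of $\bigcup_k\partial A_k$, with $r_0$ so small that $\mu(A_*)<w_*$. The set

$$
U_0=\{\nu:\ \nu(\overline{A_k})<w\text{ for all }k,\ \ \nu(A_*)<w_*\}
$$

is open and contains $\mu$.

Let $\Sigma(A)$ be the sum of $\ell_r(X_i,X_j)$ over pairs $i<j$ with both points in $A$. For $r\le r_0$,

$$
NH_N(\ell_r)\le\sum_k\Sigma(A_k)+\Sigma(A_*).
$$

Separate the two terms by Hölder's inequality with exponents $q,q'$. In the first factor, keep only the constraints on the cells, and condition on the cell of each point. The cells are then independent. By (1.4), a cell with $n\le wN$ points contributes at most

$$
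\Big(\sup_x\frac1{\sigma(A_k)}\int_{A_k}e^{qbw\,\ell_r(x,y)/2}\,d\sigma(y)\Big)^n\le(1+Cr^d)^n .
$$

Cells of zero volume are almost surely empty. The second factor is bounded in the same way, by conditioning on which points lie in $A_*$. This proves (3.1).

Now write $K=K_r+a\ell_r$, where $K_r$ is continuous and $K_r\le K$. Then $H_N(K_r)=\frac N2I_{K_r}(\mu_N)+O(1)$. Take conjugate exponents $t,t'\in(1,\infty)$ with $ta\operatorname{at}(\mu)<2d$. By Hölder's inequality, (3.1) and Sanov's theorem, the left side in the lemma is at most

$$
\tfrac12I_{K_r}(\mu)-\operatorname{Ent}(\mu)/t'+C_tr^d .
$$

If $\operatorname{Ent}(\mu)=\infty$, we are done. Otherwise $\mu$ has no atoms, and we let $r\to0$ and then $t\to\infty$. ∎

**Lemma 3.3.** *Let $K$ be admissible and $0<p<1/\lambda_1$. There are $C,\delta>0$ such that*

$$
\mathbb P(|H_N(K)|>x)\le Ce^{-px}\qquad(0\le x\le\delta N).
$$

*Proof.* Choose $\epsilon\in(0,1)$ with $p\lambda_1<(1-\epsilon)^4$. Write $K=K_0+K_1$, where $K_0=\sum_{j\le J}\lambda_j\varphi_j\otimes\varphi_j$ consists of whole eigenspaces. Take $J$ so large that $v=\|K_1\|_{L^2(\sigma^{\otimes2})}\le\epsilon/(2ep)$.

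Let $Y=N^{-1/2}\sum_i(\sqrt{\lambda_j}\varphi_j(X_i))_{j\le J}$. The eigenfunctions are bounded, so $|H_N(K_0)|\le\frac12|Y|^2+C$. There is a finite set of unit vectors $u$ such that always $\max_uu\cdot Y\ge(1-\epsilon)|Y|$. Bernstein's inequality gives $\mathbb P(u\cdot Y>y)\le e^{-(1-\epsilon)y^2/(2\lambda_1)}$ for $0\le y\le c\sqrt N$. Hence, for small $\delta$,

$$
\mathbb P\big(|H_N(K_0)|>(1-\epsilon)x\big)\le Ce^{-px}\qquad(0\le x\le\delta N).
$$

For $K_1$ we use a martingale argument in the spirit of [9]. By invariance, the law of $K_1(x,X_1)$ does not depend on $x$. It has mean zero, variance $v^2$ and exponential tails. So $\mathbb E e^{tK_1(x,X_1)}\le e^{v^2t^2}$ for $|t|\le t_0$, with some $t_0>0$.

Put $T_i=\sum_{j<i}K_1(X_i,X_j)$. Conditioning on $X_i$ gives $\mathbb Ee^{tT_i}\le e^{Nv^2t^2}$. Apply $|y|^k\le(k/(et))^k(e^{ty}+e^{-ty})$ with $t=v^{-1}\sqrt{k/N}$. This gives $\|T_i\|_k\le2v\sqrt{kN}$ for real $2\le k\le v^2t_0^2N$.

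The $T_i$ are martingale differences. Rio's inequality [10] states that $\|\sum_iT_i\|_k^2\le(k-1)\sum_i\|T_i\|_k^2$. Thus $\|H_N(K_1)\|_k\le2vk$. Markov's inequality with $k=\epsilon x/(2ev)$ yields

$$
\mathbb P(|H_N(K_1)|>\epsilon x)\le e^{2-k}\le e^2e^{-px}\qquad(0\le x\le\delta N),
$$

after decreasing $\delta$. The bound is trivial when $k<2$. ∎

**Proof of Proposition 3.1.** Write $H=H_N(K)$. By Lemma 3.3 there are $p\in(1,2)$ and $\delta>0$ such that

$$
\mathbb E\big[\mathbf 1_{\{|H|\le\delta N\}}e^{p|H|}\big]\le C,\qquad\mathbb P(|H|>\delta N)\le Ce^{-cN}.\tag{3.2}
$$

*Step 1: large energies.* We show that, after decreasing $p>1$, for large $N$,

$$
\mathbb E\big[\mathbf 1_F\mathbf 1_{\{H>\delta N\}}e^{pH}\big]\le Ce^{-cN}.\tag{3.3}
$$

By compactness it suffices to prove this near each $\mu\in F$, with $p$ depending on $\mu$.

If $\mu\ne\sigma$, choose $p>1$ with $pa\operatorname{at}(\mu)<2d$ and $\mathcal F_{pK}(\mu)>0$, and apply Lemma 3.2 to $pK$. If $\mu=\sigma$, use $\mathbf 1_{\{H>\delta N\}}e^{pH}\le e^{-\delta N}e^{3H}$ and apply Lemma 3.2 to $3K$, for which $\mathcal F_{3K}(\sigma)=0$.

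The first assertion follows from (3.2) and (3.3). By Sanov's theorem, $\mathbb P(\mu_N\notin F)$ is exponentially small. Together with Hölder's inequality, these bounds give

$$
\mathbb E[\mathbf 1_Fe^{sH}]=\mathbb E\big[\mathbf 1_{\{|H|\le\delta N\}}e^{sH}\big]+O(e^{-cN}).\tag{3.4}
$$

*Step 2: moments.* Since $\|H\|_{2k}\le CNk$, Cauchy–Schwarz and (3.2) give

$$
\mathbb E\big[|H|^k\mathbf 1_{\{|H|>\delta N\}}\big]\le Ce^{-cN}\qquad(k\le\sqrt N).\tag{3.5}
$$

Consequently $\mathbb E|H|^k/k!\le Cp^{-k}$ whenever $N\ge k^2$.

The classical limit theorem for degenerate $U$-statistics with square-integrable kernel [11, §5.5.2] states that $H$ converges in law to $H_\infty=\frac12\sum_j\lambda_j(\zeta_j^2-1)$, where the $\zeta_j$ are independent standard Gaussians. By the bound just proved, all moments converge, and $\mathbb E|H_\infty|^k/k!\le Cp^{-k}$.

*Step 3: the rate.* We use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [12]. In the expansion of $\mathbb EH^k$, a term vanishes unless each index in it occurs at least twice. So $\mathbb EH^k=N^{-k}\sum_{j\le k}c_{k,j}\binom Nj$, with $c_{k,j}$ independent of $N$. Thus

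$$
\mathbb EH^k/k!=P_k(1/N)
$$

for a polynomial $P_k$ of degree at most $k$, and $P_k(0)=\mathbb EH_\infty^k/k!$.

Let $k\ge1$ and $n=2k^2$, and let $\|\cdot\|$ be the supremum norm on $[0,1/n]$. Markov's polynomial inequality gives $\|P_k'\|\le2k^2n\|P_k\|$. Each point of $[0,1/n]$ lies within $1/(2n^2)$ of some $1/N$ with $N\ge n$. So $\|P_k\|\le Cp^{-k}+\frac12\|P_k\|$. It follows that

$$
|P_k(1/N)-P_k(0)|\le Ck^4p^{-k}/N\qquad(N\ge2k^2).
$$

Expand the exponential on the right of (3.4). By (3.2), the terms with $k>\sqrt{N/2}$ contribute $O(e^{-c\sqrt N})$. By (3.5),

$$
\mathbb E[\mathbf 1_Fe^{sH}]=\sum_{k\le\sqrt{N/2}}s^kP_k(1/N)+O(e^{-c\sqrt N})=\mathbb Ee^{sH_\infty}+O(1/N).
$$

The last expectation is the stated product. ∎

**Remark 3.4.** Let $d\ge2$ be arbitrary and $0<\beta_0<\beta_{\rm gm}$. The proposition applies to $K=\beta_0g$, with $F$ the set of all probability measures. It gives $Z_{N,\beta}=D(\beta)+O(1/N)$ uniformly on $[0,\beta_0]$. This contains the theorem of [1] and the determinant estimate announced there.

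## 4. The weight of a collapsed cluster

For $x\in(\mathbb R^d)^N$ with distinct entries, put

$$
W(x)=\prod_{i<j}|x_i-x_j|^{-2d/N},\qquad r(x)=\max_{i,j}|x_i-x_j|,\qquad\Lambda(x)=\frac1N\sum_{i<j}\log\frac{r(x)}{|x_i-x_j|}\ge0 .
$$

For $f\ge0$ invariant under translations and dilations, define

$$
J_N(f)=\int_{x_1=0,\ 1\le r(x)\le e}fW\,dx_2\cdots dx_N,\qquad J_N=J_N(1).
$$

The function $W$ is homogeneous of degree $-d(N-1)$. Polar coordinates therefore give, for $\phi\ge0$,

$$
\int_{x_1=0}\phi(r(x))\,fW\,dx_2\cdots dx_N=J_N(f)\int_0^\infty\phi(r)\frac{dr}r.\tag{4.1}
$$

We set

$$
R_N=\frac2{N-1}\,e^{dm(N-1)}J_N.\tag{4.2}
$$

**Proposition 4.1.** *As $N\to\infty$, one has $R_N\sim\kappa_dN^{(d-1)/2}e^{-N\Delta_d}$ and $J_N(\Lambda)=O(N^2J_N)$. For $2\le d\le10$, one has $\Delta_d>0$.*

The proof moves the integral to $S^d$ and removes the noncompact symmetry by a Faddeev–Popov insertion based on the centre of mass. A related moment constraint is used by Andreasson, Berman and Svensson [13].

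### The sphere

In this section $\sigma$ is the uniform probability measure on $S^d$. Put $\omega(y)=2/(1+|y|^2)$, and let $S(y)=(\omega(y)y,\,1-\omega(y))$ be inverse stereographic projection. Then

$$
|S(y)-S(y')|^2=\omega(y)\omega(y')|y-y'|^2,\tag{4.3}
$$

and $S$ pushes the density $\rho_*=\omega^d/|S^d|$ forward to $\sigma$.

Let $g_S(\xi,\xi')=L-\log|\xi-\xi'|$. We use two facts from Carlen–Loss [14] and Beckner [15].

- The kernel $2d\,g_S$ has eigenvalue $e_l$ on spherical harmonics of degree $l\ge1$.
- Every finite-entropy probability measure satisfies $\operatorname{Ent}(\mu)\ge d\,I_{g_S}(\mu)$. Equality holds exactly for the conformal images of $\sigma$. These have densities proportional to $(1-\zeta\cdot\xi)^{-d}$, with $|\zeta|<1$.

Among these conformal images, only $\sigma$ has centre of mass zero.

The kernel $(d+1)\,\xi\cdot\xi'$ is the projection onto harmonics of degree one, and $e_1=1$. Hence

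$$
K_S=2d\,g_S-(d+1)\,\xi\cdot\xi'
$$

is admissible of strength $2d$. Its nonzero eigenvalues are the $e_l$ with $l\ge2$, and $\mathcal F_{K_S}(\mu)>0$ for $\mu\ne\sigma$. The set $F_S=\{\mu:|\int\xi\,d\mu|\le\frac12\}$ contains no Dirac mass. By Proposition 3.1, for some $p>1$,

$$
\mathbb E\big[\mathbf 1_{F_S}e^{H_N(K_S)}\big]\to D_S,\qquad\limsup_N\big\|\mathbf 1_{F_S}e^{H_N(K_S)}\big\|_p<\infty.\tag{4.4}
$$

### Fixing the centre and the scale

Let $\mathbb H=\mathbb R^d\times(0,\infty)$ and $o=(0,1)$. For $v=(z,s)\in\mathbb H$ put

$$
S_v(y)=S\Big(\frac{y-z}s\Big),\qquad M_x(v)=\frac1N\sum_iS_v(x_i).
$$

Define

$$
\chi(M)=\mathbf 1_{\{|M|\le1/2\}}e^{-(d+1)N|M|^2/2},\qquad\Phi(x)=\int_{\mathbb H}\chi(M_x(v))\,\frac{dz\,ds}{s^{d+1}}.
$$

The function $\Phi$ is invariant under translations and dilations of $x$.

**Lemma 4.2.** *For $N\ge5$ and distinct points, $c_dN^{-(d+1)/2}\le\Phi(x)<\infty$, with $c_d>0$. If $x_1,x_2,\dots$ are independent with density $\rho_*$, then almost surely*

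$$
N^{(d+1)/2}\,\Phi(x_1,\dots,x_N)\to\big(2\pi(d+1)/d^2\big)^{(d+1)/2}.
$$

*Proof.* We use two properties of the maps $S_v$.

(a) Their $v$-derivatives of each order are bounded on compact subsets of $\mathbb H$, uniformly in $y$. Indeed, translations and dilations act smoothly on $S^d$.

(b) If $v_n$ leaves every compact set, a subsequence of $S_{v_n}$ converges to a constant unit vector, locally uniformly off at most one point. This follows from (4.3), which gives

$$
|S_v(y)-S_v(y')|^2=\frac{4s^2|y-y'|^2}{(s^2+|y-z|^2)(s^2+|y'-z|^2)}.
$$

By (b), $\liminf|M_x(v)|\ge1-2/N>\frac12$ as $v$ leaves compact sets. So $\Phi(x)<\infty$.

Next, $M_x$ has a zero, the conformal barycentre of Douady and Earle. To see this, consider

$$
B(z,s)=\frac1N\sum_i\log\frac{s^2+|x_i-z|^2}{s}.
$$

Since the points are distinct and $N\ge3$, this function tends to $+\infty$ as $v$ leaves compact sets. It satisfies $s\nabla B=-M_x$, so $M_x$ vanishes at its minimum. By invariance we may assume that this zero is $o$. By (a), $|M_x(v)|\le C_d|v-o|$ on a fixed neighbourhood of $o$. This gives the lower bound.

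In the random case, write $M_N$ for $M_{(x_1,\dots,x_N)}$. Almost surely the empirical measures converge weakly to $\rho_*$. By (a), $M_N$ then converges locally in $C^1$ to $\bar M(v)=\int S_v\,\rho_*$. By (b), $|M_N(v_N)|\to1$ along any subsequence on which $v_N$ leaves compact sets. So the sets $\{|M_N|\le\frac12\}$ lie in one compact set $\mathcal Q$ for all large $N$.

The image of $\rho_*$ under $S_v$ is a conformal image of $\sigma$, and it equals $\sigma$ only for $v=o$. Hence $o$ is the only zero of $\bar M$. With $\xi=S(y)$, the components of $S$ satisfy

$$
\partial_{y_j}\xi_j=1-\xi_{d+1}-\xi_j^2,\qquad y\cdot\nabla_y\,\xi_{d+1}=1-\xi_{d+1}^2 .
$$

Both expressions have mean $d/(d+1)$. The off-diagonal entries of the Jacobian of $\bar M$ at $o$ vanish by symmetry. So this Jacobian is $-\frac d{d+1}\mathrm{Id}$.

It follows that zeros $v_N$ of $M_N$ tend to $o$, and that $|M_N(v)|\ge c|v-v_N|$ on $\mathcal Q$ for large $N$. Substitute $v=v_N+u/\sqrt N$. Dominated convergence gives

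$$
N^{(d+1)/2}\Phi\to\int_{\mathbb R^{d+1}}\exp\Big(-\frac{d^2|u|^2}{2(d+1)}\Big)du,
$$

which is the stated limit. ∎

**Proof of Proposition 4.1.** By translation invariance,

$$
J_N(f)=\int\mathbf 1_{\{x_1\in[0,1]^d\}}\mathbf 1_{\{1\le r(x)\le e\}}\,fW\,dx .
$$

Insert the factor $\Phi(x)/\Phi(x)$, write the numerator as its defining integral, and substitute $x_i=z+sy_i$. Then $W(x)\,dx=s^dW(y)\,dy$, and the two indicators have integral $1$ against $dz\,ds/s$. Therefore

$$
J_N(f)=\int f(y)W(y)\,\frac{\chi(M_y(o))}{\Phi(y)}\,dy .
$$

Put $\xi_i=S(y_i)$ and $\Omega=\prod_i\omega(y_i)^{-d/N}$. By (4.3),

$$
W(y)\,dy=|S^d|^Ne^{-dL(N-1)}e^{2dH_N(g_S)}\,\Omega\,d\sigma^{\otimes N}(\xi).
$$

Also $\frac N2|M_y(o)|^2=\frac12+H_N(\xi\cdot\xi')$. Hence

$$
J_N(f)=|S^d|^Ne^{-dL(N-1)-(d+1)/2}\;\mathbb E\Big[\mathbf 1_{F_S}e^{H_N(K_S)}\,\frac{f\,\Omega}{\Phi}\Big].\tag{4.5}
$$

The quantity $2\omega$ is the squared distance from $\xi$ to the north pole. So $\mathbb E\log\omega=2L-\log2$, and $\Omega\to2^de^{-2dL}$ almost surely. For $q\ge1$ and $N\ge4qd$, Jensen's inequality gives $\mathbb E\Omega^q\le(\mathbb E\omega^{-1/4})^{4qd}<\infty$. With Lemma 4.2, we obtain, in every $L^q$ with $q<\infty$,

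$$
\frac{\Omega}{N^{(d+1)/2}\Phi}\to2^de^{-2dL}\Big(\frac{d^2}{2\pi(d+1)}\Big)^{(d+1)/2}.
$$

Now (4.4), (4.5) and Hölder's inequality give

$$
J_N\sim2^dD_S\,|S^d|^Ne^{-dL(N+1)}\Big(\frac{d^2N}{2\pi e(d+1)}\Big)^{(d+1)/2}.
$$

By (4.2), this is the asserted asymptotic formula for $R_N$.

Since $\log r(y)\le\log2+\sum_i\log(1+|y_i|)$, we have $\|\Lambda\|_q\le C_qN^2$ under $\rho_*^{\otimes N}$. Hölder's inequality in (4.5) then gives $J_N(\Lambda)=O(N^2J_N)$.

Finally let $2\le d\le10$, and let $\rho$ be a bounded, compactly supported probability density on $\mathbb R^d$. Apply (1.2) to $s^{-d}\rho(\cdot/s)$ and let $s\to0$. This gives

$$
\int\rho\log\rho+d\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy-dm\ge\frac{\vartheta(1)^d-1}{2000}>0 .
$$

By truncation and dominated convergence, the same bound holds for $\rho_*$. For $\rho_*$, identity (4.3) shows that the left side is $dL-\log|S^d|-dm=\Delta_d$. ∎

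As a check, the same formulas for $d=1$ give $\Delta_1=0$ and $\kappa_1=2e^{-\gamma}$. This agrees with the pole of Dyson's integral.

## 5. Proofs of Theorem 1 and Corollary 2

We return to $\mathbb T^d$, with $2\le d\le10$. We first compare $g$ with the Euclidean kernel by cutting the torus at a random place.

Let $u$ be uniform in $[0,1)^d$, and let $x^u$ be the representative of $x\in\mathbb T^d$ in $u+[0,1)^d$. Suppose $x,y$ are at distance $t$ on the torus. Then $t\le|x^u-y^u|\le\sqrt d$. Moreover $|x^u-y^u|=t$ unless a cut crosses a fixed shortest segment from $x$ to $y$, which has probability at most $\sqrt d\,t$. Thus

$$
\mathbb E_u\log|x^u-y^u|\le\log t+\sqrt d\,t\log(\sqrt d/t).
$$

Consequently there is a constant $C_0$ such that

$$
g(x-y)\le m-\mathbb E_u\log|x^u-y^u|+C_0|x-y|^{1/2}.\tag{5.1}
$$

Choose $\delta>0$ with $dC_0\delta\le\Delta_d/2$ and $\delta<\iint|x-y|^{1/2}d\sigma\,d\sigma$. Put

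$$
F=\Big\{\mu:\iint|x-y|^{1/2}\,d\mu\,d\mu\ge\delta\Big\}.
$$

This is a closed neighbourhood of $\sigma$ containing no Dirac mass. For large $N$, the configuration space is the disjoint union of

$$
\{\mu_N\in F\},\qquad\mathcal A=\Big\{\max_{i,j}|x_i-x_j|\le\frac1N\Big\},\qquad\mathcal B=\{\mu_N\notin F\}\setminus\mathcal A .
$$

Write $H=H_N(g)$. All estimates below are uniform in $0\le\beta<2d$.

**Spread configurations.** The kernel $2d\,g$ is admissible, because $2d<|S^{d-1}|$. By (1.2), its free energy is positive at every $\mu\neq\sigma$. Proposition 3.1 gives

$$
\mathbb E[\mathbf 1_Fe^{\beta H}]=D(\beta)+O(1/N).\tag{5.2}
$$

**Incomplete collapse.** On $\mathcal B$, summing (5.1) over pairs and applying Jensen's inequality gives

$$
e^{2dH}\le e^{dm(N-1)+N\Delta_d/2}\;\mathbb E_uW(x_1^u,\dots,x_N^u).
$$

For each $u$, the lift preserves volume. It maps $\mathcal B$ into the configurations in a unit cube with $1/N<r\le\sqrt d$. By (4.1), (4.2) and Proposition 4.1,

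$$
\mathbb E[\mathbf 1_{\mathcal B}e^{2dH}]\le e^{N\Delta_d/2}\,\frac{N-1}2R_N\log(N\sqrt d)=O(e^{-cN}).
$$

Also $e^{\beta H}\le1+e^{2dH}$, and $\mathbb P(\mathcal B)$ is exponentially small by Sanov's theorem. Hence

$$
\mathbb E[\mathbf 1_{\mathcal B}e^{\beta H}]=O(e^{-cN}).\tag{5.3}
$$

**Complete collapse.** On $\mathcal A$, translate so that $x_1=0$ and lift all points to a neighbourhood of the origin. Then

$$
H=\frac{N-1}2(m-\log r)+\Lambda+O(Nr).
$$

Put $\epsilon=2d-\beta$ and $a=\epsilon(N-1)/2$. Since $Nr\le1$,

$$
e^{\beta H}=e^{dm(N-1)}\,W\,(re^{-m})^a\,e^{-\epsilon\Lambda}\,(1+O(Nr)).
$$

For large $N$ we have $re^{-m}\le1$ on $\mathcal A$. Integrating with (4.1) and using (4.2) gives

$$
\mathbb E[\mathbf 1_{\mathcal A}e^{\beta H}]=\frac{R_N}\epsilon\cdot(Ne^m)^{-a}\cdot\frac{J_N(e^{-\epsilon\Lambda})}{J_N}+O(NR_N).
$$

The second and third factors both lie in $[0,1]$. By $e^{-t}\ge1-t$ and Proposition 4.1, each is at least $1-C\epsilon N^2$. Therefore

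$$
\mathbb E[\mathbf 1_{\mathcal A}e^{\beta H}]=\frac{R_N}{2d-\beta}+O(N^2R_N).\tag{5.4}
$$

The error is exponentially small, since $\Delta_d>0$. Adding (5.2), (5.3) and (5.4) proves Theorem 1. ∎

**Proof of Corollary 2.** Part 1 follows from Theorem 1, because $1\le D(\beta)\le D(2d)<\infty$.

For part 2, note that $w>0$ forces $\beta_N\to2d$. By (5.2)–(5.4), the Gibbs probability of $\mathcal A$ tends to $w/(w+D(2d))$, and that of $\mathcal B$ tends to zero. Conditionally on $\mathcal A$, all points are within $1/N$ of $X_1$, which is uniform by translation invariance.

Finally, let $U$ be any neighbourhood of $\sigma$. The $L^p$ bound in Proposition 3.1, Hölder's inequality and the law of large numbers give $\mathbb E[\mathbf 1_{F\setminus U}e^{\beta_NH}]\to0$. So the remaining Gibbs mass concentrates at $\sigma$. ∎
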